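\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{Res}{Theorem}
\newtheorem{CorRes}{Corollary}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\title{The optimal number of pieces of a generalized isoperimetric region and applications to the isoperimetric profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\sc abstract}. Let $M^n$ be a complete noncompact manifold with $Ric\geq-(n-1)\kappa^2$ whose unit balls have volume at least $v_0$. Its isoperimetric problem is solved by finitely many pieces, which lie in $M$ and in its limits at infinity. For all $n$, $\kappa$ and $N$ we find the largest constant $\gamma_N(n,\kappa)$ such that $N$ pieces always have total volume at least $\gamma_Nv_0$. This gives the best constants in Nardulli's linear bound on the number of pieces and in the range of strict subadditivity of the isoperimetric profile.

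\bigskip
\centerline{{\bf AMS subject classification:} 49Q20, 53C21, 53C23.}
\tableofcontents

\section{Introduction}\label{S1}
A minimizing sequence for the isoperimetric problem in a noncompact manifold may break into parts that move away from each other. When the Ricci curvature and the volume of unit balls are bounded below, only finitely many parts appear, and each has a limit in a pointed limit of the manifold. This is the generalized existence theorem, which goes back to Nardulli \cite{Nar}. Here we determine how many parts there can be. For each $N$ we compute the infimum of the volumes at which $N$ parts occur, taking as unit the lower bound on the volume of unit balls. The extremal configurations are $N$ equal caps of thin tubes, and the answer is expressed by one-dimensional integrals.

\subsection{Isoperimetric profile and generalized isoperimetric regions}
Limits at infinity of manifolds need not be smooth, so we work in a class that is closed under such limits.

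\begin{Def}
Let $n\geq2$, $\kappa>0$ and $v_0>0$. We denote by $\X=\X(n,\kappa,v_0)$ the class of noncompact $\mathrm{RCD}(-(n-1)\kappa^2,n)$ spaces $X$ with measure $V=\mathcal H^n$ such that $V(B(x,1))\geq v_0$ for all $x\in X$.
\end{Def}

A complete connected noncompact $n$-manifold belongs to $\X$ exactly when $Ric\geq-(n-1)\kappa^2$ and its unit balls have volume at least $v_0$. We write $\Per$ for the perimeter. The \textbf{isoperimetric profile} is $I_X(v)=\inf\{\Per(D):V(D)=v\}$, and a set attaining the infimum is an \textbf{isoperimetric region}.

\begin{Def}\label{Def:gen}
Let $X_1,\dots,X_N$ be pointed measured Gromov--Hausdorff limits of sequences $(X,p_{ij})_j$ with $d(p_{ij},p_{lj})\to\infty$ for $i\neq l$. Sets $D_i\subset X_i$ of positive volume form a \textbf{generalized isoperimetric region of volume $v$ with $N$ pieces} if $\sum V(D_i)=v$ and $\sum\Per(D_i)=I_X(v)$.
\end{Def}

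One of the sequences may be constant, so a piece lying in $X$ itself is counted.

Building on work of Ritor\'e and Rosales \cite{RR}, Nardulli \cite{Nar} proved that generalized isoperimetric regions exist for manifolds in $\X$ whose limits at infinity are manifolds, reached in the $C^{1,\alpha}$ topology. His bound on the number of pieces reads $N\leq[v/v^*]+1$, where $v^*$ is a volume below which no splitting occurs. At the end of Section 2 of \cite{Nar} he asks for the sharp value of $v^*$. The hypothesis at infinity was weakened in \cite{MN} and removed in \cite{AFP}.

The results closest to ours are in \cite{ANP} and \cite{APPS}. Antonelli, Nardulli and Pozzetta \cite[Theorem 1.1, Corollary 1.3]{ANP} prove generalized existence in all of $\X$, with at most $1+v/\varepsilon$ pieces at infinity for some $\varepsilon(n,\kappa,v_0)>0$. Antonelli, Pasqualetto, Pozzetta and Semola \cite{APPS} prove that the profile is strictly subadditive below some volume depending on $n,\kappa,v_0$. Neither paper identifies the optimal constant.

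\subsection{Main Results}
The model spaces are the half-lines $[\sigma,\infty)$, $\sigma\in\R$, with density $h(t)=\cosh^{n-1}t$. The initial interval of mass $y$ has perimeter $f_\sigma(y)$, where
\[
f_\sigma\Big(\int_\sigma^sh\Big)=h(s).
\]
The least mass of a ball of radius $\kappa$ in the half-line is
\[
W_\sigma=\int_\sigma^{\sigma+\kappa}h\quad(\sigma\geq0),\qquad
W_\sigma=\min\Big\{\int_\sigma^{\sigma+\kappa}h,\ \int_{-\kappa}^{\kappa}h\Big\}\quad(\sigma<0).
\]
Let $\omega_\sigma$ be the minimum point of $f_\sigma(y)/y$. For $\mu>0$ let $T=T_\sigma(\mu)$ be the positive solution of
\begin{equation}\label{defT}
(\mu+1)f_\sigma\Big(\frac{T}{\mu+1}\Big)=\mu f_\sigma\Big(\frac T\mu\Big).
\end{equation}
Both exist and are unique (Section \ref{Smodel}), except when $n=2$ and $\sigma\geq0$, in which case we set them equal to $+\infty$. Thus $T_\sigma(N-1)$ is the total mass beyond which $N$ equal intervals do better than $N-1$. Define
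\begin{equation}\label{defgamma}
\gamma_N(n,\kappa)=\inf_{\sigma\in\R}\frac{T_\sigma(N-1)}{W_\sigma}\quad(N\geq2),\qquad
\gamma(n,\kappa)=\inf_{\sigma\in\R}\frac{\omega_\sigma}{W_\sigma}.
\end{equation}

\begin{Res}[Main: generalized existence with the optimal number of pieces]\label{Main}
Let $X\in\X(n,\kappa,v_0)$ and $v>0$. Then $X$ has a generalized isoperimetric region of volume $v$, and every such region with $N\geq2$ pieces satisfies
\[
v\geq\gamma_N(n,\kappa)\,v_0 .
\]
\end{Res}

The existence assertion is that of \cite{ANP}; the inequality is new. None of the constants can be increased, even for manifolds satisfying the original hypotheses of \cite{Nar}.

\begin{Res}[Optimality]\label{Sharp}
Let $n\geq2$, $\kappa>0$, $N\geq2$ and $\xi>\gamma_N(n,\kappa)$. For every sufficiently small $v_0$ there is a manifold $M\in\X(n,\kappa,v_0)$ in which every generalized isoperimetric region of volume $\xi v_0$ has at least $N$ pieces, all at infinity. It is diffeomorphic to $\R^n$, its sectional curvature is at least $-\kappa^2$, its injectivity radius is positive, and its curvature tensor is bounded together with all its derivatives.
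\end{Res}

The constants have the following size, and for surfaces they have a closed form.

\begin{Prop}\label{values}
We have $(N-1)\gamma\leq\gamma_N\leq N\gamma$ and
\[
\frac1{2(e^{(n-1)\kappa}-1)}\leq\gamma(n,\kappa)\leq\frac{c(n)}{e^{(n-1)\kappa}-1}.
\]
If $n=2$, then $\gamma_N=(N-\frac12)\gamma$ and, with $\beta=\tanh(\kappa/2)$,
\[
\gamma(2,\kappa)=\frac1{\tau(1-\beta\tau)\sinh\kappa},\qquad
\tau=\min\Big\{\frac1{2\beta},\ \frac{\beta+2\sqrt{3+\beta^2}}{4+\beta^2}\Big\}.
\]
\end{Prop}

Theorems \ref{Main} and \ref{Sharp} and the first assertion of the proposition give at once:

\begin{CorRes}[Sharp linear bound]
Put $v^*=\gamma(n,\kappa)v_0$. A generalized isoperimetric region of volume $v$ has at most $[v/v^*]+1$ pieces. This is false if $\gamma(n,\kappa)$ is replaced by any larger constant.
\end{CorRes}

\begin{Res}[Applications to the profile]\label{Profile}
Let $X\in\X(n,\kappa,v_0)$.
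\begin{enumerate}[(I):]
\item $I_X(v)/v$ is strictly decreasing on $(0,\gamma v_0]$.
\item $I_X(v_1+v_2)<I_X(v_1)+I_X(v_2)$ if $v_1,v_2>0$ and $v_1+v_2<\gamma_2v_0$. In particular, isoperimetric regions of volume less than $\gamma_2v_0$ are indecomposable.
\end{enumerate}
The constants in the monotonicity and in the subadditivity are optimal.
\end{Res}

\paragraph{Remark:} In Nardulli's question $v^*$ plays two roles. The sharp threshold for splitting is $\gamma_2v_0$, and the sharp denominator in the linear bound is $\gamma v_0$. For surfaces these are asymptotic to $\sqrt3\,v_0/\kappa$ and $2v_0/(\sqrt3\,\kappa)$ as $\kappa\to0$.

\paragraph{Remark:} Optimality refers to the coefficient of $v_0$. If $v_N$ is the infimum of the volumes at which $N$ or more pieces occur in $\X(n,\kappa,v_0)$, we prove that $\inf_{v_0}v_N/v_0=\lim_{v_0\to0}v_N/v_0=\gamma_N$. We do not compute $v_N$ for a fixed $v_0$.

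\paragraph{Remark:} Our geometric tools are the differential inequality of Bavard--Pansu \cite{BP} and Bayle \cite{Bay} and the Heintze--Karcher estimate \cite{HK}, both in the form proved in \cite{APPS}. The idea of extracting sharp constants from the latter through a family of one-dimensional densities is that of E.~Milman \cite{Mil}, after Gromov. The examples refine the picture of a plane with diverging caps in \cite{Nar}.

\subsection{Plan of the article}
\begin{enumerate}
\item Section \ref{S2} proves Theorem \ref{Main} and the inequalities of Theorem \ref{Profile}.
\item Section \ref{S3} proves Theorem \ref{Sharp} and the optimality in Theorem \ref{Profile}.
\item The Appendix proves Proposition \ref{values} and one numerical lemma.
\end{enumerate}

\section{Proof of Theorem \ref{Main}}\label{S2}
We attach to each piece the weighted half-line that has the same volume, perimeter and mean curvature. We first show that, in a suitable range of volumes, this half-line inherits the lower bound on balls and bounds the profile from above. We then show that different half-lines cannot be combined to produce $N$ pieces earlier than equal ones do.

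Put $a=n-1$. Multiplying distances by $\kappa$ multiplies $v$ and $v_0$ by the same factor. So \emph{in this section the lower Ricci bound is $-a$, and balls of radius $\kappa$ have volume at least $v_0$}. We keep the notation $\X$ and $v^*=\gamma v_0$.

\subsection{Known results and first consequences}
For $H\in\R$ let $J_H(t)=(\cosh t+\frac Ha\sinh t)_+^a$. Note that $J_{a\tanh s}(t)=h(s+t)/h(s)$, and that $J_H(t)$ is nonincreasing in $H$ when $t<0$. If $|H|\geq a$, convexity of the exponential gives $J_H(t)\leq e^{Ht}$.

\begin{Thm}\label{known}
Let $X\in\X$ and $I=I_X$.
\begin{enumerate}[(a):]
\item {\rm(\cite{DPG}; \cite[Theorem 1.1, Proposition 4.1]{ANP})} Pointed limits of $X$ belong to $\X$. Generalized isoperimetric regions exist in every volume. For spaces $X_i$ as in Definition \ref{Def:gen} and all $y_i\geq0$,
\begin{equation}\label{union}
I\Big(\sum y_i\Big)\leq\sum I_{X_i}(y_i).
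\end{equation}
\item {\rm(\cite[Theorem 1.1 and Section 4]{APPS}; see also \cite[Theorem 1.1]{Poz})} On $(0,\infty)$ the function $I$ is positive and locally semiconcave, $I(v)/v\to\infty$ as $v\to0$, and, as measures,
\begin{equation}\label{ode}
II''\leq a-(I')^2/a.
\end{equation}
\item {\rm(\cite{APP}; \cite[Theorem 1.2 and Section 3]{APPS})} An isoperimetric region $D$ has a bounded open representative with negligible boundary. Let $d_D$ be the signed distance from $\partial D$, negative in $D$. There is $H\in\R$ such that $\Per(\{d_D\leq t\})\leq J_H(t)\Per(D)$ for almost every $t\in\R$.
\end{enumerate}
\end{Thm}

By semiconcavity the one-sided derivatives exist and satisfy $I'_+\leq I'_-$. We write $q(v)=I(v)/v$.

\begin{Lem}\label{layers}
Let $I$ be differentiable at $v$ and put $H=I'(v)$. There is $\rho>0$ such that
\begin{gather}
v\leq I(v)\int_{-\rho}^0J_H,\label{L1}\\
v_0\leq I(v)\int_{t-\kappa}^{t+\kappa}J_H\quad\text{for all }t\geq-\rho,\label{L2}\\
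\text{if }v<v_0,\text{ then }\rho<\kappa\text{ and }v_0\leq v+I(v)\int_0^{\kappa-\rho}J_H.\label{L3}
\end{gather}
Moreover $-a<H<\max\{a,q(v)\}$.
\end{Lem}
\begin{proof}
Take a generalized isoperimetric region of volume $v$. By (\ref{union}), each piece $D_i$ is isoperimetric in $X_i$; let $H_i$ be its constant from (c). The coarea formula, (c) and lower semicontinuity of the perimeter give $V(\{d_{D_i}\leq t\})=V(D_i)+t\Per(D_i)+o(t)$. So (\ref{union}) yields
\[
I\big(v+t\Per(D_i)+o(t)\big)\leq I(v)+tH_i\Per(D_i)+o(t)
\]
for almost all small $t$ of either sign. Hence $H_i=H$, and
\[
\sum_iV(\{t_1<d_{D_i}<t_2\})\leq I(v)\int_{t_1}^{t_2}J_H .
\]
Let $\rho$ be the largest inradius of a piece. Then (\ref{L1}) holds. For a piece of inradius $\rho$, the signed distance is $1$-Lipschitz and takes every value $t\geq-\rho$, because its space is connected and unbounded. A ball of radius $\kappa$ centered at level $t$ gives (\ref{L2}), and one centered at level $-\rho$ gives (\ref{L3}). If $H\leq-a$, then (\ref{L2}) fails for large $t$. If $H\geq a$, then (\ref{L1}) gives $v<I(v)/H$.
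\end{proof}

By (\ref{ode}), the function $(a-I')\exp\int\frac{a+I'}{aI}$ is nondecreasing and $(a+I')\exp\big(-\int\frac{a-I'}{aI}\big)$ is nonincreasing. With the lemma, this shows that $I'_\pm>-a$ everywhere and that
\begin{equation}\label{slopes}
\text{$I'$ is nonincreasing while $I'\geq a$, and once below $a$ it stays below $a$.}
\end{equation}

\subsection{The model functions}\label{Smodel}
Let $C(t)=\int_0^th$ and define $F:\R\to[1,\infty)$ by $F(C(t))=h(t)$, so that $f_\sigma(y)=F(C(\sigma)+y)$. The function $F$ is even and strictly convex. At $u=C(t)$,
\begin{equation}\label{F}
F'=a\tanh t,\qquad FF''=\frac a{\cosh^2t}=a-\frac{(F')^2}a.
\end{equation}
The odd function $\eta(u)=F(u)/F'(u)-u$ has derivative $-1/(a\sinh^2t)$. So it is decreasing and convex on $(0,\infty)$, with $\eta(0+)=+\infty$. If $a\geq2$, then $d\eta/dt\leq-1/a$ and $\eta(+\infty)=-\infty$. If $a=1$, then $F(u)=\sqrt{1+u^2}$ and $\eta(u)=1/u$.

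The function $f_\sigma(y)-yf_\sigma'(y)$ is positive at $0$ and strictly decreasing. It vanishes exactly when $u=C(\sigma)+y$ is positive and $\eta(u)=-C(\sigma)$. Thus $f_\sigma(y)/y$ decreases strictly up to $\omega_\sigma$ and increases strictly afterwards, and $\omega_\sigma$ is finite unless $a=1$ and $\sigma\geq0$. Also $\eta>0$ on $(0,\omega_0)$.

Equation (\ref{defT}) says that $f_\sigma(y)/y$ takes the same value at $T/(\mu+1)$ and $T/\mu$. When $\omega_\sigma$ is finite it therefore has a unique solution, and
\begin{equation}\label{between}
\mu\,\omega_\sigma<T_\sigma(\mu)<(\mu+1)\,\omega_\sigma .
\end{equation}
In all cases, for $y>0$,
\begin{equation}\label{sign}
(\mu+1)f_\sigma\Big(\frac y{\mu+1}\Big)\leq\mu f_\sigma\Big(\frac y\mu\Big)\iff y\geq T_\sigma(\mu).
\end{equation}
For $a=1$ and $x=-\sinh\sigma>0$, direct computation gives
\begin{equation}\label{surf}
\omega_\sigma=x+1/x,\qquad T_\sigma(\mu)=(\mu+\tfrac12)\,\omega_\sigma .
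\end{equation}

\begin{Lem}\label{Tlemma}
Suppose $\omega_\sigma<\infty$ and write $T=T_\sigma$.
\begin{enumerate}[(i):]
\item $T(\mu)/(\mu+1)$ is increasing and $T(\mu)/\mu$ is decreasing.
\item $T$ is concave.
\item If $0<\mu<k$ and $p=(1+1/k)^{1/a}$, then
\[
\frac{T(\mu)/(\mu+1)}{T(k)/(k+1)}\geq\Big(\frac{1+1/k}{1+1/\mu}\Big)^{1/(1+p)}.
\]
\end{enumerate}
\end{Lem}
\begin{proof}
Put $f=f_\sigma$, $y_-=T/(\mu+1)$ and $y_+=T/\mu$, and define $s_\pm$ by $C(s_\pm)=C(\sigma)+y_\pm$. The common value $Q=f(y_\pm)/y_\pm$ is the slope of the chord of $f$ over $[y_-,y_+]$. By the implicit function theorem $T$ is smooth. Differentiating (\ref{defT}) shows that the tangents to $f$ at $y_-$ and $y_+$ meet at the abscissa $T'$. Hence $d_-=T'-y_-$ and $d_+=y_+-T'$ are positive, and
\begin{equation}\label{dpm}
(Q-f'(y_-))d_-=(f'(y_+)-Q)d_+,\qquad y_-'=\frac{d_-y_-}T,\qquad y_+'=-\frac{d_+y_+}T .
\end{equation}
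This proves (i).

The midpoint $t_0=(s_-+s_+)/2$ is positive, since $h(s_+)>h(s_-)$. Pairing points symmetric about $t_0$, we find
\[
(Q-a\tanh t_0)(y_+-y_-)=\frac a{\cosh t_0}\int_{s_-}^{s_+}\sinh(t-t_0)\cosh^{a-1}t\,dt\geq0 .
\]
As $\tanh t_0=(\sinh s_-+\sinh s_+)/(\cosh s_-+\cosh s_+)$, this means that
$(Q-f'(y_-))\cosh s_-\geq(f'(y_+)-Q)\cosh s_+$. By (\ref{dpm}),
\begin{equation}\label{key}
\frac{d_-}{\cosh s_-}\leq\frac{d_+}{\cosh s_+}.
\end{equation}
Differentiating (\ref{defT}) twice and using (\ref{F}) gives (ii):
\[
(f'(y_+)-f'(y_-))\,T''=\frac a{QT}\Big(\frac{d_-^2}{\cosh^2s_-}-\frac{d_+^2}{\cosh^2s_+}\Big)\leq0 .
\]
Since $\cosh s_\pm=(Qy_\pm)^{1/a}$, (\ref{dpm}) and (\ref{key}) show that $y_-^{-1/a}+y_+^{-1/a}$ is nondecreasing in $\mu$. With $z=(1+1/k)/(1+1/\mu)$ it follows that
\[
\frac{y_-(\mu)}{y_-(k)}\geq\Big(\frac{p+z^{1/a}}{p+1}\Big)^a\geq z^{1/(1+p)},
\]
the last step being the inequality of arithmetic and geometric means.
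\end{proof}

The next lemma is proved in the Appendix.

\begin{Lem}\label{numeric}
Let $\nu=\max|F'|/F$. If $a\geq2$, then $\nu\,T_0(1)<1+2^{1/a}$.
\end{Lem}

\subsection{Tangent models of the profile}
\begin{Def}
A \textbf{model} is a function $g(y)=\lambda F(b+y/\lambda)$ with $\lambda>0$ and $b=C(\sigma)\in\R$. It is \textbf{admissible} if $\lambda W_\sigma\geq v_0$.
\end{Def}

Through a point $(v,P)$ with $P>0$ passes exactly one model of given slope $H\in(-a,a)$. It is determined by
\begin{equation}\label{param}
F'(u)=H,\qquad\lambda=P/F(u),\qquad b=u-vF(u)/P .
\end{equation}
We call $v$ \textbf{regular} if $I$ is differentiable at $v$ and $I'(v)<a$. The \textbf{tangent model} $g_v$ is then the model through $(v,I(v))$ with slope $I'(v)$.

\begin{Lem}\label{chain}
Let $\Phi(v,P,H)$ be the value of a smooth function of $(\lambda,b)$ at the model (\ref{param}). Let $v_1<v_2$ be regular. Suppose that $\Phi_H(v,I(v),H)\geq0$ for all $v\in[v_1,v_2]$ and all $H\in[I'_+(v),I'_-(v)]$. Then the value at $g_{v_2}$ is at most the value at $g_{v_1}$.
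\end{Lem}
\begin{proof}
On $[v_1,v_2]$ the slopes $I'_\pm$ stay in a compact subset of $(-a,a)$. Models satisfy (\ref{ode}) with equality, so $\Phi_v+H\Phi_P+\Phi_H(a-H^2/a)/P=0$. Apply the chain rule in $BV$ \cite[Theorem 3.96]{AmFP} to $\Phi(v,I,I')$. The diffuse part of its derivative is $\Phi_H$ times the diffuse part of the nonpositive measure $I''-I^{-1}(a-(I')^2/a)\,dv$. Its jumps are $-\int_{I'_+}^{I'_-}\Phi_H\,dH\leq0$.
\end{proof}

Put $\lambda_0=v_0/\int_{-\kappa}^\kappa h=v_0/(2W_0)$. Taking $\sigma=0$ in (\ref{defgamma}) gives
\begin{equation}\label{test}
v^*\leq2\lambda_0\omega_0,\qquad\gamma_Nv_0\leq2\lambda_0T_0(N-1).
\end{equation}

\begin{Lem}\label{adm}
Let $v$ be regular, and let $\lambda,\sigma$ be the parameters of $g=g_v$.
\begin{enumerate}[(i):]
\item If $\sigma<0$, then $\lambda\geq\lambda_0$.
\item If $q$ is nonincreasing on $(0,v]$, then $g$ is admissible.
\end{enumerate}
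\end{Lem}
\begin{proof}
Write $H=I'(v)=a\tanh s$. Then $v=\lambda\int_\sigma^sh$ and $I(v)J_H(t)=\lambda h(s+t)$, so (\ref{L1}) says that $\rho\geq s-\sigma$. If $\sigma<0$, we may take $t=-s$ in (\ref{L2}), which gives (i).

For (ii) it remains to show that $\lambda\int_\sigma^{\sigma+\kappa}h\geq v_0$. If $v<v_0$, this follows from (\ref{L3}) and $s+\kappa-\rho\leq\sigma+\kappa$.

Let $v\geq v_0$. Since $g'(v)\leq g(v)/v$, the function $Q(m)=g(m)/m$ is a decreasing bijection of $(0,v]$ onto $[q(v),\infty)$, with $Q'<0$ on $(0,v)$. For $0<y\leq v$ define $m(y)\in(0,v]$ by $Q(m(y))=q(y)$. We claim that wherever $I$ is differentiable,
\begin{equation}\label{slopecomp}
I'(y)\geq g'(m(y)).
\end{equation}
This is clear if $I'(y)\geq a$. Otherwise let $u_y,b_y$ be the numbers (\ref{param}) of $g_y$. We have $\partial b/\partial u=1-Hv/P$ in (\ref{param}), and $I'_-\leq q$ on $(0,v]$. So Lemma \ref{chain} gives $b_y\geq b$. For $\tilde m=\lambda(u_y-b)>0$ we obtain
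\[
Q(\tilde m)=\frac{F(u_y)}{u_y-b}\leq\frac{F(u_y)}{u_y-b_y}=q(y).
\]
Hence $\tilde m\geq m(y)$, and $I'(y)=g'(\tilde m)\geq g'(m(y))$ as claimed.

Inequality (\ref{slopecomp}) reads $yq'(y)\geq mQ'(m)$. On the initial interval where $m<v$, the function $m$ is locally Lipschitz and $q'=Q'(m)m'$, so $m(y)/y$ is nonincreasing there. On the rest of $(0,v]$ we have $m=v\geq y$. By continuity, $m(y)\geq y$ throughout.

Now let $I$ be differentiable at $y<v_0$, and write $m(y)=\lambda\int_\sigma^rh$. Apply (\ref{L1}) and (\ref{L3}) at $y$, and then (\ref{slopecomp}):
\[
\frac1{h(r)}\int_\sigma^rh=\frac1{q(y)}\leq\int_{-\kappa}^0J_{I'(y)}\leq\int_{-\kappa}^0J_{a\tanh r}=\frac1{h(r)}\int_{r-\kappa}^rh .
\]
Thus $r\leq\sigma+\kappa$ and $y\leq m(y)\leq\lambda\int_\sigma^{\sigma+\kappa}h$. Let $y\to v_0$.
\end{proof}

\begin{Lem}\label{ratio}
Let $v_c$ be the supremum of the $v$ such that $q$ is nonincreasing on $(0,v]$. Then $v_c\geq v^*$, and $v_c$ is regular if it is finite. Moreover, $q$ is strictly decreasing on $(0,v^*]$.
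\end{Lem}
\begin{proof}
Since $I'<\max\{a,q\}$ almost everywhere and $q(0+)=\infty$, we have $v_c>0$. Suppose that $I'(v)=q(v)$ at a point of differentiability $v\leq v_c$. By Lemma \ref{layers}, $v$ is regular. Its tangent model satisfies $v=\lambda\omega_\sigma$, so $v\geq\gamma\lambda W_\sigma\geq v^*$ by Lemma \ref{adm}.

If $v_c$ is finite, there are points decreasing to $v_c$ at which $I'>q$. Hence $I'_+(v_c)\geq q(v_c)\geq I'_-(v_c)\geq I'_+(v_c)$, and the preceding paragraph applies to $v_c$. It also shows that $q'<0$ almost everywhere on $(0,v^*)$.
\end{proof}

For $n\geq3$ two models can cross twice, so (\ref{ode}) alone does not keep $I$ below its tangent models. The lower bound on balls supplies this comparison on the scale we need.

\begin{Lem}\label{compare}
Let $v_1<v_2$ be regular and $y>0$.
\begin{enumerate}[(i):]
\item If $v_2\leq y\leq v_1+v^*$, then $g_{v_2}(y)\leq g_{v_1}(y)$.
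\item If $v_2-v^*\leq y\leq v_1$, then $g_{v_2}(y)\geq g_{v_1}(y)$.
\item If $v_1\leq y\leq v_1+v^*$, then $I(y)\leq g_{v_1}(y)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (iii) follows from (i) by letting $v_2\uparrow y$. Let $\Phi$ be the value of a model at $y$. In the notation (\ref{param}), $\Phi=\lambda F(\hat u)$ with $\hat u=u+(y-v)/\lambda$. By Lemma \ref{chain} it suffices to prove that $(\hat u-u)\,\partial\Phi/\partial u\geq0$ when $v\in[v_1,v_2]$, $P=I(v)$ and $H\in[I'_+(v),I'_-(v)]$. For $u\hat u\neq0$, differentiation gives
\[
\frac{\partial\Phi}{\partial u}=\frac\lambda{F(u)}\,F'(u)F'(\hat u)\,\big(\eta(u)-\eta(\hat u)\big).
\]
This has the required sign if $u\hat u>0$, and by continuity if $u\hat u=0$. If $u\hat u<0$, we need $\eta(|u|)+\eta(|\hat u|)\geq0$. By convexity of $\eta$, it is enough to show that
\begin{equation}\label{short}
|u-\hat u|=|y-v|/\lambda\leq2\omega_0 .
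\end{equation}
By (\ref{test}), this holds whenever $\lambda\geq\lambda_0$. Note that Lemma \ref{adm}(i) extends by approximation to the models with slopes $I'_\pm(v)$, and that $\lambda=P/F(u)$ decreases as $|u|$ increases.

Suppose $u<0$. Lowering the slope to $I'_+(v)$ keeps $b<u<0$ and does not increase $\lambda$. Hence $\lambda\geq\lambda_0$.

Suppose $\hat u<0<u$, so that $b<\hat u<0$. Raise the slope to $I'_-(v)$. If $b$ stays negative, then again $\lambda\geq\lambda_0$. Otherwise let $u_0>u$ be the first parameter at which $b=0$. Then $F(x)/x>q(v)=F(u_0)/u_0$ for $u\leq x<u_0$, which forces $u_0\leq\omega_0$. Thus $|u-\hat u|<v/\lambda=F(u)/q(v)\leq u_0\leq\omega_0$, and (\ref{short}) holds.
\end{proof}

\subsection{Counting the pieces}
By Theorem \ref{known}(a), the next proposition implies Theorem \ref{Main}.

\begin{Prop}\label{count}
Let $N\geq2$, and let $I_1,\dots,I_N$ be profiles of spaces in $\X$. Suppose that positive numbers $v_1,\dots,v_N$ with sum $v$ minimize $\sum I_i(y_i)$ among all $y_i\geq0$ with sum $v$. Then $v\geq\gamma_Nv_0$.
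\end{Prop}
\begin{proof}
Take a counterexample with least $N$, and put
\[
k=N-1,\qquad w=\frac v{k+1},\qquad w'=\frac vk .
\]
By (\ref{between}) we have $w<v^*$, and so $w'-w<v^*$. Every $v_i$ is less than $w'$. This is clear for $N=2$. For $N\geq3$, if $v_i\geq w'$, the other volumes would have sum at most $(k-1)v/k$. By Lemma \ref{Tlemma}(i) this is less than $\gamma_{N-1}v_0$, so they would form a smaller counterexample.

\medskip\noindent\textbf{Step 1: the tangent models.}
Minimality gives $(I_i)'_+(v_i)\geq(I_j)'_-(v_j)$ for $i\neq j$. By semiconcavity, each $I_i$ is differentiable at $v_i$, with the same derivative $H$. If $H\geq a$, then (\ref{slopes}) and Lemma \ref{layers} give
\[
I_2(v_1+v_2)\leq I_2(v_2)+Hv_1<I_2(v_2)+I_1(v_1),
\]
against minimality. So $H=F'(u)$ for some $u$, and $I_i$ has at $v_i$ a tangent model $g_i$. Its parameters $\lambda_i$ and $b_i=C(\sigma_i)$ satisfy
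\[
v_i=\lambda_i(u-b_i),\qquad I_i(v_i)=\lambda_iF(u).
\]
We claim that
\begin{equation}\label{good}
\frac{g_i(w')}{w'}<\frac{g_i(w)}w,\qquad\text{equivalently}\qquad v<\lambda_iT_{\sigma_i}(k).
\end{equation}
The equivalence is (\ref{sign}). Every admissible model has this property, because $v<\gamma_Nv_0$. Let $v_c$ be the volume of Lemma \ref{ratio} for $I_i$. If $v_i\leq v_c$, then $g_i$ is admissible by Lemma \ref{adm}. Otherwise $w<v_c<v_i<w'$, and the tangent model at $v_c$ is admissible. By Lemma \ref{compare}, passing from it to $g_i$ does not decrease the value at $w$ and does not increase the value at $w'$. This proves (\ref{good}).

\medskip\noindent\textbf{Step 2: reduction to two models.}
Number the volumes so that $v_1$ is smallest and, among the smallest, $\lambda_1$ is largest. Put $\bar\mu=\sum_{i>1}\lambda_i/\lambda_1$. Distribute the volume $v_1\leq w<v^*$ among the other spaces in proportion to the $\lambda_i$. Minimality and Lemma \ref{compare}(iii) give
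\[
(\bar\mu+1)F(u)\leq\bar\mu F\Big(u+\frac{v_1}{\bar\mu\lambda_1}\Big).
\]
Write $T=T_{\sigma_1}$. By (\ref{sign}), this says $(\bar\mu+1)v_1\geq\lambda_1T(\bar\mu)$; in particular $T$ is finite. Concavity of $T$ now yields
\[
v=(\bar\mu+1)v_1+\sum_{i>1}\lambda_i(b_1-b_i)\geq\frac1k\sum_{i>1}\Big[\lambda_1T\Big(\frac{k\lambda_i}{\lambda_1}\Big)+k\lambda_i(b_1-b_i)\Big].
\]
So for some index, say $i=2$, and $\mu=k\lambda_2/\lambda_1$,
\begin{equation}\label{two}
v\geq\lambda_1T(\mu)+k\lambda_2(b_1-b_2).
\end{equation}
Choose $\tilde u$ so that the numbers $y_i=\lambda_i(\tilde u-b_i)$, $i=1,2$, satisfy $y_1+ky_2=v$. Then (\ref{two}) becomes the first inequality below, and (\ref{sign}) turns it into the second:
\begin{equation}\label{removal}
(\mu+1)y_1\geq\lambda_1T(\mu),\qquad g_1(y_1)+kg_2(y_2)\leq kg_2(w').
\end{equation}

\medskip\noindent\textbf{Step 3: the case $y_1\geq w$.}
Here $\tilde u\geq u$ and $v_1\leq v_2\leq y_2\leq w\leq y_1$. We have $\lambda_2\leq\lambda_1$. Indeed, if $\tilde u>u$ this follows from $y_2-v_2\leq y_1-v_1$, and if $\tilde u=u$ then $v_2=v_1$ and it follows from the numbering. Hence $v_2/\lambda_2\geq v_1/\lambda_1$, that is, $b_2\leq b_1$. So $g_1(y_1)/y_1\geq g_2(y_2)/y_2$, and (\ref{removal}) gives
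\[
\frac{g_2(w')}{w'}\geq\frac{g_2(y_2)}{y_2}\geq\frac{g_2(w)}w .
\]
The last inequality holds because $y_2\leq w<\lambda_2\omega_{\sigma_2}$, by (\ref{good}) and (\ref{between}). This contradicts (\ref{good}).

\medskip\noindent\textbf{Step 4: the case $y_1<w$.}
Write $y_1=w-k\delta$ and $y_2=w+\delta$ with $\delta>0$. By (\ref{removal}) and (\ref{good}),
\begin{equation}\label{nest}
\frac{T(\mu)}{\mu+1}\leq\frac{y_1}{\lambda_1}<\frac w{\lambda_1}<\frac{T(k)}{k+1}.
\end{equation}
Therefore $\mu<k$, that is, $\lambda_2<\lambda_1$.

Suppose $n=2$. Since $y_2/\lambda_2>y_1/\lambda_1$ and $T$ is finite, the numbers $x_i=-b_i$ satisfy $x_2>x_1>0$. By (\ref{two}), (\ref{surf}) and (\ref{good}),
\[
v\geq\frac{\lambda_1}2\Big(x_1+\frac1{x_1}\Big)+k\lambda_2\Big(x_2+\frac1{x_1}\Big)\geq\frac12\lambda_1\omega_{\sigma_1}+k\lambda_2\omega_{\sigma_2}>v,
\]
which is absurd.

Suppose $n\geq3$, and put $z=(1+1/k)/(1+1/\mu)<1$. By (\ref{removal}) and (\ref{good}),
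\[
(\lambda_1+k\lambda_2)F(\tilde u)<(k+1)g_2(w)=(k+1)\lambda_2F(\tilde u-\delta/\lambda_2).
\]
Consequently
\[
1>z>\frac{F(\tilde u)}{F(\tilde u-\delta/\lambda_2)}\geq e^{-\nu\delta/\lambda_2}.
\]
In particular $F(\tilde u-\delta/\lambda_2)>F(\tilde u)$, so $b_2+w/\lambda_2=\tilde u-\delta/\lambda_2$ is negative. Thus $\sigma_2<0$, and $\lambda_2\geq\lambda_0$ by Lemma \ref{adm}(i). With $p=(1+1/k)^{1/a}$, (\ref{nest}) and Lemma \ref{Tlemma}(iii) give
\[
1-\frac{k\delta}w=\frac{y_1}w>z^{1/(1+p)}>1-\frac{\nu\delta}{(1+p)\lambda_0}.
\]
Using (\ref{test}) and Lemmas \ref{Tlemma}(i) and \ref{numeric}, we conclude that
\[
1+p<\frac{\nu w}{k\lambda_0}<\frac{2\nu\,T_0(k)}{k(k+1)}\leq\frac{2\nu\,T_0(1)}{k+1}<\frac2{k+1}\big(1+2^{1/a}\big).
\]
For $k=1$ the two ends are equal. For $k\geq2$ the left end exceeds $2$ and the right end is less than $2$. Either way we have a contradiction.
\end{proof}

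\begin{proof}[Proof of (I) and (II) of Theorem \ref{Profile}]
Part (I) is in Lemma \ref{ratio}. If the inequality in (II) failed with $v=v_1+v_2$, then $I(y)+I(v-y)$ would attain its minimum over $[0,v]$ at an interior point. This contradicts Proposition \ref{count} with $N=2$.
\end{proof}

\section{Proof of Theorem \ref{Sharp}}\label{S3}
We build a manifold $Y$ whose tip is close to a model half-line, and insert into $\mathbb H^n$ a sequence of slightly worse copies of that tip.

Choose $\sigma$ with $T_\sigma(N-1)<\xi W_\sigma$. For $\theta>1$ let $W'$ be defined like $W_\sigma$, with radius $\kappa/\theta^2$. Fix $\theta$ so close to $1$ that $T_\sigma(N-1)<\xi W'$. For small $\varepsilon>0$ put
\[
\lambda=|S^{n-1}|\,\varepsilon^a,\qquad v=\xi\lambda W'.
\]
We construct a manifold with sectional curvature at least $-\theta^2$, whose balls of radius $\kappa/\theta$ have volume at least $\lambda W'$, and in which the volume $v$ requires at least $N$ pieces. Multiplying distances by $\theta/\kappa$ then proves the theorem with $v_0=(\theta/\kappa)^n\lambda W'$, which takes all small values.

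\medskip\noindent\textbf{Step 1: the manifold $Y$.}
Fix a smooth concave function $\chi$ with $\chi(x)=x$ for $x\leq\frac12$ and $\chi(x)=1$ for $x\geq2$. For $r\geq0$ put
\[
\phi_1=\varepsilon\cosh(r+\sigma),\qquad x=\frac{\sinh r}{\phi_1},\qquad\phi=\phi_1\,\chi(x).
\]
The function $x$ is increasing. So $\phi/\phi_1$ is nondecreasing, $\phi=\sinh r$ near $0$, and $\phi=\phi_1$ for $r\geq r_\varepsilon=O(\varepsilon)$. Moreover $\phi''-\phi=\phi_1\chi''(x)(x')^2\leq0$.

It follows that $(\phi')^2-\phi^2$ is nonincreasing where $\phi'>0$ and nondecreasing where $\phi'<0$. It equals $1$ at $r=0$, it is negative where $\phi'=0$, and $\phi'>0$ for large $r$. Hence it never exceeds $1$. The curvatures $-\phi''/\phi$ and $(1-(\phi')^2)/\phi^2$ of the metric $dr^2+\phi^2g_{S^{n-1}}$ are therefore at least $-1$.

Let $\ell=-\log\varepsilon-\sigma$, so that $\phi_1=\frac12(e^{r-\ell}+\varepsilon^2e^{\ell-r})$. Using a fixed cutoff on $[2\ell,2\ell+1]$, change $\phi$ into $\sinh(r-\ell)$ for $r\geq2\ell+1$. The relative change is $O(\varepsilon^2)$ in $C^2$. The resulting manifold $Y$ has sectional curvature at least $-1-O(\varepsilon^2)$. It satisfies $\phi'/\phi\geq-1$ everywhere and $\phi'/\phi=1+O(\varepsilon^2)$ for $r\geq2\ell$. Its part $\{r>2\ell+1\}$ is isometric to the exterior of a ball in $\mathbb H^n$.

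Fix radii $\kappa/\theta^2<R_1<R_2<\kappa/\theta$, and consider a ball of radius $R_2$ centered on the sphere $r=r_0$. If $r_0\leq\ell/2$, that sphere has diameter $O(\sqrt\varepsilon)$. The ball then contains $\{|r-r_0|<R_1\}$, whose volume is, up to $O(\varepsilon\lambda)$, equal to $\lambda$ times the mass of a ball of radius $R_1$ in $[\sigma,\infty)$. If $r_0\geq\ell/2$, then $\phi\geq c\sqrt\varepsilon$ and $|\phi'/\phi|\leq2$ on the ball, so its volume is at least $c\,\varepsilon^{a/2}$. In both cases the volume exceeds $\lambda W'$ for small $\varepsilon$.

\medskip\noindent\textbf{Step 2: $N-1$ copies of $Y$ do not suffice.}
Let $A(r)$ and $V(r)$ be the perimeter and the volume of the ball $B_r$ about the pole. There is $\sigma'=\sigma+O(\varepsilon)$ such that
\[
A(r)=\lambda f_{\sigma'}(V(r)/\lambda)\qquad\text{for }r_\varepsilon\leq r\leq2\ell .
\]
Define $r_1,r_2,r_*$ by $V(r_1)=v/(N-1)$, $V(r_2)=v/N$ and $V(r_*)=\lambda\omega_{\sigma'}$. As $\varepsilon\to0$ these radii stay in a compact subset of $(0,\infty)$. For small $\varepsilon$ we have $T_{\sigma'}(N-1)<v/\lambda$, whence $r_*<r_1$ and
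\begin{equation}\label{gain}
NA(r_2)<(N-1)A(r_1).
\end{equation}
Put $q_*=A(r_*)/V(r_*)=a\tanh(r_*+\sigma)$. Then $A/V\geq q_*$ on $[r_\varepsilon,r_*]$. On $(0,r_\varepsilon]$ the monotonicity of $\phi/\phi_1$ gives $A/V\geq c/\varepsilon\geq q_*$. So the Lipschitz vector field
\[
Z=\frac{q_*V(r)}{A(r)}\,\partial_r\quad(r\leq r_*),\qquad Z=\partial_r\quad(r\geq r_*)
\]
satisfies $|Z|\leq1$. Its divergence is $q_*$ in $B_{r_*}$ and $a\phi'/\phi$ outside. Let $H_1=a\tanh(r_1+\sigma)$, which stays away from $a$. Then $\dv Z\leq H_1$ in $B_{r_1}$ and $\dv Z\geq H_1$ outside. For every bounded $G\subset Y$ of finite perimeter, possibly empty,
\[
\Per(G)-H_1V(G)\geq\int_G(\dv Z-H_1)\geq A(r_1)-H_1V(r_1).
\]
Summing, we see that at most $N-1$ such sets of total volume $v$ have total perimeter at least $(N-1)A(r_1)$.

\medskip\noindent\textbf{Step 3: the manifold $M$.}
Let $\psi\geq0$ be smooth on $Y$, supported in $B_{2\ell+4}$, and equal to $\cosh(Lr)$ on $B_{2\ell+3}$, which we call the core. The constant $L$ is chosen below. Take balls of radius $\ell+4$ in $\mathbb H^n$, far apart and with mutual distances tending to infinity. Replace the $j$-th ball by $B_{2\ell+4}$ with the metric $(1+t_j\psi)^2g_Y$, where the $t_j>0$ decrease to $0$.

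If $t_1$ is small in terms of $\varepsilon$ and $L$, the resulting manifold $M$ has the required lower bounds on curvature and volume. It is diffeomorphic to $\R^n$, with positive injectivity radius and bounded curvature and derivatives of curvature. Its limits at infinity are $Y$ and $\mathbb H^n$, and any number of copies of $Y$ may be used in (\ref{union}).

Comparison with the balls $B_r\subset Y$ bounds $I_M(y)/y$ on $[v/2,v]$. Lemma \ref{layers}, rescaled, gives $I_M'(y)\leq\max\{\theta a,I_M(y)/y\}$. So there is $\Lambda$, independent of $\varepsilon$, $L$ and the $t_j$, such that
\begin{equation}\label{lip}
I_M(v)\leq I_M(y)+\Lambda(v-y)\qquad(0\leq y\leq v).
\end{equation}
We take $L=a+2n\Lambda+1$.

\medskip\noindent\textbf{Step 4: all pieces lie in copies of $Y$.}
Let $D$ be a piece of a generalized isoperimetric region of volume $v$, taken open. Suppose that some $x\in D$ lies in no core, and put $m(t)=V(D\cap B(x,t))$. On $B(x,1)$ the metric is close to a hyperbolic one, so a Euclidean isoperimetric inequality holds there with a constant $c_n$. By (\ref{union}) and (\ref{lip}), $\Per(D)\leq\Per(D\setminus B(x,t))+\Lambda m(t)$. Thus for almost every $t<1$,
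\[
c_n\,m(t)^{a/n}\leq\Per(D\cap B(x,t))\leq2m'(t)+\Lambda m(t).
\]
Since $0<m\leq v=O(\varepsilon^a)$, we get $(m^{1/n})'\geq c_n/(4n)$ and so $v\geq(c_n/(4n))^n$. This is false for small $\varepsilon$. Hence no piece lies in $\mathbb H^n$, and a piece in $M$ is contained in the cores.

Suppose that a piece in $M$ meets the $j$-th core in a set $G$ of positive volume. In the core of $Y$, the field $\sinh(Lr)\partial_r$ has length at most $\psi$ and divergence at least $(L-a)\psi$. Therefore $\int_{\partial^*G}\psi\geq(L-a)\int_G\psi$, and
\[
\Per_M(G)\geq\Per_Y(G)+t_j(L-a)\int_G\psi,\qquad0\leq V_M(G)-V_Y(G)\leq2nt_j\int_G\psi .
\]
Move $G$ to a new copy of $Y$. As $L-a>2n\Lambda$, the perimeter drops by more than $\Lambda$ times the loss of volume. This contradicts (\ref{union}) and (\ref{lip}).

So every piece lies in a copy of $Y$. Since $I_M(v)\leq NA(r_2)$, Step 2 and (\ref{gain}) show that there are at least $N$ pieces.\qed

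\begin{proof}[Proof of the optimality in Theorem \ref{Profile}]
Take $N=2$ above, and let $v_1$ be the volume of one piece. By (\ref{union}), $I_M(v)\geq I_M(v_1)+I_M(v-v_1)$, so $\gamma_2$ is optimal. For (I), build $Y$ from a $\sigma$ with $\omega_\sigma/W_\sigma$ close to $\gamma$, and take $\theta$ close to $1$. Since $\dv Z\geq q_*$, the function $I_Y(y)/y$ attains its minimum at $\lambda\omega_{\sigma'}$. After rescaling, the ratio of this volume to $v_0$ is $\omega_{\sigma'}/W'$, which is as close to $\gamma$ as we wish.
\end{proof}

\section{Appendix: Proofs of Lemma \ref{numeric} and Proposition \ref{values}}
\begin{proof}[Proof of Lemma \ref{numeric}]
The quotient $F'/F=a\sinh t/\cosh^{a+1}t$ is largest at $\sinh t=a^{-1/2}$. So
\[
\nu=\sqrt a\,(1+1/a)^{-(a+1)/2}<\sqrt{a/e}.
\]
For $z>1$ let $U_a(z)$ be the positive solution of $F(U)=z$. By (\ref{F}),
\[
\sqrt a\,U_a(z)=\int_1^z\big[a(1-y^{-2/a})\big]^{-1/2}dy .
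\]
The integrand decreases with $a$, and hence so does $\sqrt a\,U_a(z)$. If
\begin{equation}\label{double}
U_a(2z)\leq2U_a(z),
\end{equation}
then $F(2U_a(z))\geq2F(U_a(z))$, so $T_0(1)\leq2U_a(z)$ by (\ref{sign}). Inequality (\ref{double}) says that the integral over $[z,2z]$ is at most the integral over $[1,z]$. It persists when $a$ is replaced by $a'>a$, because the ratio of the new integrand to the old one decreases in $y$. Indeed, with $x=y^{-2/a'}$, the square of that ratio is a constant multiple of $(1-x^{a'/a})/(1-x)$, which increases with $x$ by convexity.

With $S=(z^{2/a}-1)^{1/2}$ we have
\[
U_2=\tfrac12\big(\operatorname{arsinh}S+S\sqrt{1+S^2}\big),\qquad U_3=S+\tfrac13S^3,\qquad U_5=S+\tfrac23S^3+\tfrac15S^5 .
\]
These formulas give the following values, and (\ref{double}) holds in each row.
\[
\begin{array}{c|c|c|c|c}
a&z&U_a(z)&U_a(2z)&\sqrt a\,U_a(z)\\\hline
2&5/2&1.484\ldots&2.957\ldots&<2.10\\
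3&11/5&1.023\ldots&2.027\ldots&<1.78\\
5&2&0.697\ldots&1.380\ldots&<1.56
\end{array}
\]
For $a=2$ we obtain $\nu T_0(1)<4.2\,(2/3)^{3/2}<2.29<1+\sqrt2$. For $a=3,4$ we obtain $\nu T_0(1)<3.56\,e^{-1/2}<2.16<1+2^{1/4}$. For $a\geq5$ we obtain $\nu T_0(1)<3.12\,e^{-1/2}<2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{values}]
The bounds on $\gamma_N$ follow from (\ref{between}). If $\omega_\sigma$ is finite, then $|f_\sigma'|<a$ and $f_\sigma(\omega_\sigma)=\omega_\sigma f_\sigma'(\omega_\sigma)$ give $h(\sigma)=f_\sigma(0)\leq2a\,\omega_\sigma$. Also $W_\sigma\leq h(\sigma)(e^{a\kappa}-1)/a$. This proves the lower bound on $\gamma$. For the upper bound take $\sigma=-1$. The number $\omega_{-1}$ is finite and depends only on $n$, and $\cosh t\geq e^t/2$ gives $W_{-1}\geq(2e)^{-a}(e^{a\kappa}-1)/a$.

Let $n=2$. By (\ref{surf}), $\gamma_N=(N-\frac12)\gamma$. For $\sigma<0$ and $t=\tanh|\sigma|$ we have
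\[
\omega_\sigma=\frac{\cosh\sigma}t,\qquad W_\sigma=\sinh\kappa\,\cosh\sigma\,\min\big\{1-\beta t,\ 2\sqrt{1-t^2}\big\}.
\]
Hence $1/\gamma=\sinh\kappa\cdot\max_{0<t<1}t\min\{1-\beta t,2\sqrt{1-t^2}\}$. The first entry of the minimum is the smaller one exactly for $t\leq t_0$, where
\[
t_0=\frac{\beta+2\sqrt{3+\beta^2}}{4+\beta^2}\geq\frac{\sqrt3}2 .
\]
The function $t\sqrt{1-t^2}$ decreases on $[t_0,1]$, and $t(1-\beta t)$ is largest at $1/(2\beta)$. So the maximum is attained at $\tau=\min\{1/(2\beta),t_0\}$.
\end{proof}

\end{document}
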